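# A short proof that regular $K_4$-free graphs have sparse halves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Ma proved that every regular $K_4$-free graph on $n$ vertices has $\lfloor n/2\rfloor$ vertices spanning fewer than $n^2/18$ edges, unless $6\mid n$ and the graph is the balanced complete tripartite graph. We give a short proof of this theorem, including the equality case. We choose a triangle by double counting and average over six random vertex sets that it defines. The only result we quote is Turán's bound for $K_4$-free graphs.

## 1. Introduction

Graphs are finite and simple, with $n\ge 1$ vertices. A *half* is a set of $\lfloor n/2\rfloor$ vertices. Chung and Graham [2] and Erdős, Faudree, Rousseau and Schelp [3] conjectured that every $K_4$-free graph has a half spanning at most $n^2/18$ edges. The balanced complete tripartite graph $T_3(n)$ shows that this bound is best possible. Liu and Ma proved the conjecture for regular graphs in the following form.

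**Theorem** (Liu and Ma [5, Theorem 1.3]). *Let $G$ be a $K_4$-free regular graph on $n$ vertices. If every half of $G$ spans at least $n^2/18$ edges, then $6\mid n$ and $G\cong T_3(n)$.*

**Previous proofs.** We know of three approaches.

- Liu and Ma [5] treat three ranges of edge density separately. The sparse range uses Sudakov's max-cut estimates [8]. The dense range uses a structure theorem of Lyle and a sharpening of a theorem of Krivelevich [4]. The middle range uses a local density theorem for triangle-free graphs, followed by four cases whose final inequalities are checked by computer.
- Reiher [7] proved the theorem without the regularity assumption, which settles the conjecture. He starts from the sparse-range theorem of Liu and Ma and analyses neighbourhoods with a Ramsey–Turán lemma of Łuczak, Polcyn and Reiher. He then carries out a stability analysis, in several stages, around three large independent sets.
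- Balogh, Buczek, Grzesik and Kuc [1] proved that every $K_4$-free graph has a balanced bipartition with at most $n^2/9$ edges inside the parts. This also implies the conjecture. They combine flag algebras with a separate argument for graphs close to $T_3(n)$.

**What is new.** Our contribution is a new proof of the theorem above, in full. One chain of inequalities handles all densities and both parities of $n$, and the extremal graph is read off from the case of equality. The proof needs no structure theorem, stability analysis, blow-up or computer calculation. It does use regularity, and we do not reprove the results of [1, 7], or the remark in [5], about graphs that are not regular.

The only result we quote is the following.

**Turán's theorem** [9]. *A $K_4$-free graph on $m$ vertices has at most $m^2/3$ edges.*

Two of the underlying ideas are familiar. Completing neighbourhoods or independent sets to halves at random is a standard device in this area [4, 6, 7]. Choosing a triangle by averaging codegrees appears in [8] and is used in [5, 7]. The new ingredients are the criterion (2) for choosing the triangle and the count (5) that exploits it.

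## 2. The proof

Let $G=(V,E)$ be $d$-regular and $K_4$-free, and suppose that every half spans at least $n^2/18$ edges. Write $N(x)$ for the neighbourhood of $x$, write $e(X)$ for the number of edges inside $X\subseteq V$, and put $c(x,y)=|N(x)\cap N(y)|$.

We use the following observation.

$(\ast)$ *If $k=\lfloor m/2\rfloor$ elements of an $m$-set are chosen uniformly at random, then a given element is chosen with probability at most $\frac12$. Two given distinct elements are both chosen with probability $\frac{k(k-1)}{m(m-1)}<\frac14$.*

First note that $G$ contains a triangle. A uniformly random half spans at most $dn/8$ edges on average, so $d\ge 4n/9$. Hence, for any vertex $u$, some half has at most $n/18$ vertices outside $N(u)$. If $N(u)$ were independent, this half would span at most $\frac n{18}\cdot\frac n2<\frac{n^2}{18}$ edges, a contradiction.

### Step 1. Choosing a triangle

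Let $T$ be the vertex set of a triangle. For every $x\in V$, including the vertices of $T$, put $T_x=N(x)\cap T$. Since $G$ is $K_4$-free, $|T_x|\le2$. For $i=0,1,2$ let
$$S_i=\{x\in V:|T_x|=i\},\qquad s_i=|S_i|.$$
Counting vertices, and summing the degrees of the vertices of $T$, gives
$$s_0+s_1+s_2=n,\qquad s_1+2s_2=3d. \tag{1}$$
Split $S_1$ into the three sets $P_u=\{x:T_x=\{u\}\}$ for $u\in T$, and put
$$R=\sum_{u\in T}\ \sum_{x\in P_u}c(u,x).$$

**Claim.** *Some triangle $T$ satisfies*
$$3R\le s_1s_2. \tag{2}$$

*Proof.* Consider the ordered quadruples $(u,v,w,x)$ in which $uvw$ is a triangle and $x$ is adjacent to $u$ but to neither $v$ nor $w$. Let $D$ be the sum of $c(u,v)-c(u,x)$ over all these quadruples. We evaluate $D$ in two ways.

Fix $u$ and a pair $\{v,x\}$ of distinct non-adjacent vertices in $N(u)$. Let $t=|N(u)\cap N(v)\cap N(x)|$. There are $c(u,v)-t$ quadruples of the form $(u,v,\cdot,x)$ and $c(u,x)-t$ of the form $(u,x,\cdot,v)$. Together they contribute $\bigl(c(u,v)-c(u,x)\bigr)^2$ to $D$. Hence $D\ge0$.

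Now group the quadruples by the triangle $T=\{u,v,w\}$. The set $N(u)$ is the disjoint union of $P_u$, $N(u)\cap N(v)$ and $N(u)\cap N(w)$, so $c(u,v)+c(u,w)=d-|P_u|$. The contribution of $T$ to $D$ is therefore
$$\sum_{u\in T}|P_u|\bigl(d-|P_u|\bigr)-2R\ \le\ ds_1-\frac{s_1^2}{3}-2R\ =\ \frac23\,(s_1s_2-3R),$$
by Cauchy–Schwarz and (1). Since $D\ge0$, some triangle makes a non-negative contribution. $\square$

From now on, fix a triangle $T$ satisfying (2).

### Step 2. Six random halves

Let $(u,v)$ be one of the six ordered pairs of distinct vertices of $T$. Let $W_{uv}$ be the set of vertices adjacent to both or to neither of $u,v$. By regularity, $N(u)\setminus N(v)$ and $N(v)\setminus N(u)$ both have size $(n-|W_{uv}|)/2$. So we obtain a random half $H_{uv}$ by taking all of $N(u)\setminus N(v)$ together with a uniformly random subset of $W_{uv}$ of size $\lfloor|W_{uv}|/2\rfloor$.

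Fix an edge $xy$, and let $a,b\in\{0,1\}^T$ be the indicator vectors of $T_x$ and $T_y$. The number $(1+a_u-a_v)/2$ equals $1$ if $x\in N(u)\setminus N(v)$, equals $\frac12$ if $x\in W_{uv}$, and equals $0$ otherwise. Thus $(\ast)$ gives
$$\Pr(x,y\in H_{uv})\le\tfrac14(1+a_u-a_v)(1+b_u-b_v), \tag{3}$$
and *this inequality is strict if $x,y\in W_{uv}$.*

When we sum over the six pairs, the linear terms cancel:
$$\sum_{(u,v)}(1+a_u-a_v)(1+b_u-b_v)=6+6\sum_{u\in T} a_ub_u-2\Bigl(\sum_{u\in T} a_u\Bigr)\Bigl(\sum_{u\in T} b_u\Bigr).$$
The right side equals $2\omega(xy)$, where we define the *weight* of the edge $xy$ by
$$\omega(xy)=3+3|T_x\cap T_y|-|T_x||T_y|.$$
Each $H_{uv}$ spans at least $n^2/18$ edges. Summing (3) over all edges and all six pairs therefore yields
$$\frac{2n^2}{3}\ \le\ 2\sum_{(u,v)}\mathbb E\,e(H_{uv})\ \le\ \sum_{xy\in E}\omega(xy). \tag{4}$$

### Step 3. Bounding the total weight

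We show that
$$\sum_{xy\in E}\omega(xy)\ \le\ 3R+d(2s_0+s_2)+e(S_1)+e(S_0\cup S_1). \tag{5}$$

Every edge $xy$ has $|T_x\cap T_y|\le1$, because $G$ is $K_4$-free. If $x,y\in S_2$, then $|T_x\cap T_y|=1$, because $|T|=3$.

Call an edge $xy$ *special* if it has an end in $S_1$ and $T_x\cap T_y\neq\emptyset$. For some $u\in T$, such an edge joins a vertex $x\in P_u$ to a common neighbour of $u$ and $x$. So there are at most $R$ special edges.

Subtract $3$ from the weight of each special edge. This lowers the total weight by at most $3R$. An edge with one end in $S_i$ and the other in $S_j$ now has weight $3-ij$, except that edges inside $S_2$ have weight $2$.

Compare these reduced weights with the number of times each edge is counted in
$$d(2s_0+s_2)+e(S_1)+e(S_0\cup S_1).$$
By regularity, the first term counts an edge twice for each end in $S_0$ and once for each end in $S_2$. We obtain the following table.

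| $(i,j)$ | $(0,0)$ | $(0,1)$ | $(0,2)$ | $(1,1)$ | $(1,2)$ | $(2,2)$ |
|---|:-:|:-:|:-:|:-:|:-:|:-:|
| reduced weight | 3 | 3 | 3 | 2 | 1 | 2 |
| times counted | 5 | 3 | 3 | 2 | 1 | 2 |

In every column the reduced weight is at most the count, which proves (5).

Now apply (2), (1) and Turán's theorem to the terms on the right of (5). Together with (4), this gives
$$
\begin{aligned}
2n^2\ \le\ 3\sum_{xy\in E}\omega(xy)\ &\le\ 3s_1s_2+(s_1+2s_2)(2s_0+s_2)+s_1^2+(s_0+s_1)^2\\
&=\ 2(s_0+s_1+s_2)^2-s_0^2\\
&=\ 2n^2-s_0^2.
\end{aligned}
$$
Hence $S_0=\emptyset$ and equality holds throughout (4). In particular, (3) is an equality for every edge and every pair $(u,v)$, so each set $W_{uv}$ is independent.

### Step 4. Identifying the graph

Write $T=\{u,v,w\}$ in any order. The independent set $W_{uv}$ contains $w$, which is adjacent to both $u$ and $v$. It also contains $P_w$, whose vertices are adjacent to neither. Every vertex of $P_w$ is adjacent to $w$, so $P_w=\emptyset$. Thus $S_1=\emptyset$ and $V=S_2$, and (1) gives $d=2n/3$.

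It follows that the common neighbourhoods of the three edges of $T$ partition $V$. Each is independent, because $G$ is $K_4$-free, and so each has at most $n-d=n/3$ vertices. All three therefore have exactly $n/3$ vertices. Since $d=2n/3$, all edges between them are present. Hence $3\mid n$ and $G\cong T_3(n)$.

Finally, if $n$ were odd, one class together with $\frac n6-\frac12$ vertices of another class would be a half spanning $\frac n3\bigl(\frac n6-\frac12\bigr)<\frac{n^2}{18}$ edges. So $n$ is even, and $6\mid n$. $\blacksquare$
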